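\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wR}{\widetilde{R}}
\newcommand{\wK}{\widetilde{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title{Effective Non-vanishing and Freeness over Products of Projective Spaces}
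\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The effective non-vanishing conjecture of Ambro, Ionescu and Kawamata asks whether a nef adjoint Cartier divisor has a section. We settle a special case, in every dimension and in a stronger form. Let $(X,\Delta)$ be a klt pair with a finite morphism to $\PP^{a_1}\times\dots\times\PP^{a_k}$, let $L$ be the pullback of $\cO(a_1,\dots,a_k)$, and let $D$ be a Cartier divisor such that $D-(K_X+\Delta+L)$ is semiample. We prove that $D$ is globally generated, unless one of the $\PP^{a_j}$ is a direct factor of $X$ on which $D$ has degree $-1$. In particular the conjecture holds for every polarization which is a sum of base point free pencils.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\Delta)$ be a projective klt pair, and let $D$ be a nef Cartier divisor such that $D-(K_X+\Delta)$ is ample. By the base point free theorem, all large multiples of $D$ are globally generated. The effective non-vanishing conjecture, cf.\ \cite{Am99,Ka00}, asserts that already $H^0(X,D)\ne0$.

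Suppose that the polarization is a combination of globally generated line bundles $L_1,\dots,L_k$ with ample sum, and let $a_i=\kappa(L_i)$ be their Iitaka dimensions. Kodaira vanishing and a Koszul complex show that $K_X+\sum(a_i+1)L_i$ is globally generated when $X$ is smooth. If the coefficients are lowered by one, this argument breaks down, and the adjoint bundle need not be nef. The basic case is that of a sum of pencils, where all the new coefficients equal $1$.

\medskip\noindent\textbf{Question.} If $K_X+\sum a_iL_i$ is nef, does it have a section?

\medskip
For $k\geq3$ no birationally invariant argument can give a positive answer: there are terminal threefolds on which $K_X+L_1+L_2+L_3$ is an ample $\QQ$-Cartier divisor without sections (Example~\ref{ex:EL}). When the adjoint divisor is Cartier, we obtain not only a section but global generation.

\begin{mainthm}[Thm.~\ref{thm:main}, Cor.~\ref{cor:nv}]
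Let $(X,\Delta)$ be a projective klt pair. Let $L_1,\dots,L_k$ be nontrivial globally generated line bundles with ample sum, and put $a_i=\kappa(L_i)$. Let $D$ be a Cartier divisor such that
\[
D-(K_X+\Delta+a_1L_1+\dots+a_kL_k)
\]
is semiample, for instance zero. Then the following are equivalent:
\begin{enumerate}
\item $D$ is pseudoeffective;
\item $D$ is nef;
\item $H^0(X,D)\ne0$;
\item $D$ is globally generated.
\end{enumerate}
If they fail, then for some $j$ we have $X\simeq X'\times\PP^{a_j}$, where $L_j$ is the pullback of $\cO(1)$, the other $L_i$ come from $X'$, and $D$ has degree $-1$ on $\PP^{a_j}$.
\end{mainthm}

This is a partial result on the conjecture. It does not treat an arbitrary ample divisor $L$, nor even $K_X+L$ for a single very ample $L$.

\medskip\noindent\textbf{Strategy of proof.} The $L_i$ define a finite morphism $f\colon X\to\prod\PP^{a_i}$. There are three steps.
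\begin{enumerate}
\item \emph{Decomposition.} We split $f_*\cO_X(D)$ by central idempotents of a Galois group. Some summands are, up to a twist, constant along one of the factors. The remaining \emph{primitive} summand is globally generated (\S\ref{sec:dec}).
\item \emph{Base loci.} It is not clear at first that the primitive summand is nonzero. We attach a base locus in $X$ to every summand. Outside the base locus of the $j$-th constant summand, the vector fields of $\PP^{a_j}$ lift to $X$ and preserve all these loci (\S\ref{sec:base}).
\item \emph{Generation.} If the primitive summand has a base point, we flow along these vector fields until we find a complete leaf. Such a leaf forces $X$ to split (\S\ref{sec:gen}).
\end{enumerate}

\medskip\noindent\textbf{Related works.} Kawamata proved the conjecture for surfaces \cite{Ka00}. H\"oring \cite{Ho12} proved it for divisors $K_X+L$ on smooth threefolds, and studied the divisors $K_X+jL$ with $j<\dim X$. For $k=1$, $X$ smooth and $D=K_X+(\dim X)L_1$, our theorem is a classical fact of adjunction theory, cf.\ \cite{BS95}. Step~(1) follows Koll\'ar's use of regularity for direct images \cite{Ko86}, and it is analogous to the decomposition of Chen and Jiang over abelian varieties \cite{CJ18}. Example~\ref{ex:EL} is modelled on a threefold of Ein and Lazarsfeld \cite{EL97}. To our knowledge Steps~(2) and~(3), and the theorem for general $k$, are new.

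\medskip\noindent\textbf{Conventions.} We work over $\CC$. Varieties are integral, boundaries are effective $\QQ$-divisors, and singularities of pairs are as in \cite{KM98}. Finite morphisms need not be surjective. For a normal variety $V$, we write $\omega_V$ for the sheaf of rational top forms with no pole along any prime divisor.

\section{Preliminaries}

\subsection{Higher direct images} We use the following form of Koll\'ar's theorem. A non-normal target is reduced to a normal one by normalization.

\begin{theorem}[{\cite[Thm.~10.19]{Ko95}}]\label{thm:kollar}
Let $(X,\Delta)$ be a projective klt pair, let $M\sim_\QQ K_X+\Delta$ be a Cartier divisor, and let $g\colon X\to Y$ be a surjective morphism to a projective variety. Then every $R^tg_*\cO_X(M)$ is torsion free, and $H^s(Y,R^tg_*\cO_X(M)\otimes A)=0$ for $s>0$ and every ample line bundle $A$.
\end{theorem}

\subsection{Regularity} Fix $a=(a_1,\dots,a_k)$ with $a_i\ge1$, and put $P=\prod_i\PP^{a_i}$. For $b\in\mathbb Z^k$ write $|b|=\sum b_i$. Inequalities between vectors are understood componentwise.

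\begin{lemma}\label{lem:reg}
Let $\cG$ be a coherent sheaf on $P$. If $H^{|b|}(P,\cG(a-b))=0$ for all $b\neq0$ with $0\le b\le a$, then $\cG(a)$ is globally generated.
\end{lemma}

\begin{proof}
A point $p\in P$ has a Koszul resolution whose term in degree $-m$ is a sum of line bundles $\cO(-b)$ with $0\le b\le a$ and $|b|=m$. Tensor it with $\cG(a)$. The cohomology sheaves of the resulting complex are supported at $p$, so its hypercohomology in degree $0$ is $\cG(a)\otimes\CC(p)$. By the hypothesis and the hypercohomology spectral sequence, $H^0(P,\cG(a))$ surjects onto this space.
\end{proof}

\subsection{Ramification}\label{sec:ram} Let $\wX\to T$ be a finite Galois cover of normal $n$-folds, and let $\wR\subset\wX$ be a prime divisor. Its inertia group $I_{\wR}$, the subgroup fixing $\wR$ pointwise, is cyclic, say of order $d$. At a general point of $\wR$ the cover has the analytic form
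\begin{equation}\label{eq:local}
(w,z_2,\dots,z_n)\longmapsto(z_1,z_2,\dots,z_n),\qquad z_1=w^d .
\end{equation}
In this chart, an $I_{\wR}$-invariant holomorphic $n$-form is the pullback of a holomorphic form on $T$. In particular it vanishes along $\wR$ to order at least $d-1$. Also, a vector field $\xi$ on $T$ lifts to a field without a pole along $\wR$ if $d=1$ or if $\xi(z_1)=0$.

\subsection{Flows} We need the flow box theorem on singular spaces, cf.\ \cite[Ch.~2]{Fi76}.

\begin{lemma}\label{lem:flow}
Let $(X,x)$ be a germ of a complex space. Let $z_1,\dots,z_r$ be functions vanishing at $x$, and let $\xi_1,\dots,\xi_r$ be commuting holomorphic vector fields with $\xi_s(z_t)=\delta_{st}$. Then their flows give an isomorphism $(X,x)\simeq(S,x)\times(\CC^r,0)$, where $S=\{z_1=\dots=z_r=0\}$, under which $\xi_s=\partial/\partial z_s$. Functions killed by all $\xi_s$ come from $S$, and the zero set of an ideal preserved by all $\xi_s$ is the preimage of a subset of $S$.
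\end{lemma}

\section{Main results}

\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be a projective klt pair, let $f=(f_1,\dots,f_k)\colon X\to P$ be a finite morphism, and put $L=f^*\cO(a)$. Let $D$ be a Cartier divisor such that $D-(K_X+\Delta+L)$ is semiample. Then exactly one of the following holds.
\begin{enumerate}
\item $\cO_X(D)$ is globally generated.
\item For some $j$ there is an isomorphism $X\simeq X'\times\PP^{a_j}$ such that $f_j$ is the second projection, every $f_i$ with $i\ne j$ factors through $X'$, and $\cO_X(D)$ restricts to $\cO(-1)$ on each $\{x'\}\times\PP^{a_j}$.
\end{enumerate}
\end{theorem}

In the second case $D$ has no sections, so the two cases exclude each other. The rest of this section shows that one of them occurs.

\subsection{Preparations} Let $n=\dim X$. After adding to $\Delta$ a general $\QQ$-divisor in the given semiample class, we may assume that $D\sim M+L$, where $M$ is Cartier, $M\sim_\QQ K_X+\Delta$, and $(X,\Delta)$ is still klt.

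Let $q_j\colon P\to\prod_{i\ne j}\PP^{a_i}$ be the projection, and put
\[
Y_j=q_j(f(X)),\qquad \Sigma=\{\,j\mid f(X)=Y_j\times\PP^{a_j}\,\}.
\]
Then $f(X)=Y\times\prod_{j\in\Sigma}\PP^{a_j}$ for some projective variety $Y$. For $j\notin\Sigma$, the general fibre of $f(X)\to Y_j$ has dimension less than $a_j$. A finite surjection $Y\to\PP^{\dim Y}$ gives a finite surjection
\[
u\colon X\longrightarrow T:=\PP^{\dim Y}\times\prod_{j\in\Sigma}\PP^{a_j}.
\]
For $j\in\Sigma$ write $T=T_j\times\PP^{a_j}$. The induced map $Y_j\to T_j$ is finite and surjective.

Next we realize sections of $M$ as differential forms. Let $\theta_1$ be a nonzero rational $n$-form on $X$, and take $K_X=\operatorname{div}\theta_1$. Choose $r>0$ and $\psi\in\CC(X)^*$ with $\operatorname{div}\psi=r(M-K_X-\Delta)$. Let $\wK$ be a finite Galois extension of $\CC(T)$ containing $\CC(X)$ and $\psi^{1/r}$. Denote its Galois group by $G$, and the subgroup fixing $\CC(X)$ by $H$. Let $\wX$ be the normalization of $T$ in $\wK$, with the maps
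\[
\nu\colon\wX\to X,\qquad \tilde u=u\nu\colon\wX\to T .
\]
The group $H$ acts on the rational form $\theta=\psi^{1/r}\nu^*\theta_1$ by a character $\chi$. A superscript $\chi$ will denote the corresponding $H$-eigenspace.

\begin{lemma}\label{lem:eigen}
The map $\varphi\mapsto\varphi\theta$ identifies $\cO_X(M)$ with $(\nu_*\omega_{\wX})^\chi$. Let $\wR\subset\wX$ be a prime divisor over $R\subset X$, let $e=|I_{\wR}\cap H|$, and let $\delta$ be the coefficient of $R$ in $\Delta$. If a form $\eta$ generates $\cO_X(M)$ at the generic point of $R$, then
\begin{equation}\label{eq:order}
\ord_{\wR}\eta+1=e(1-\delta).
\end{equation}
\end{lemma}

\begin{proof}
The rational $\chi$-eigenforms are the $\varphi\theta$ with $\varphi\in\CC(X)$. If $m$ is the coefficient of $R$ in $M$, the ramification formula gives
\[
\ord_{\wR}(\varphi\theta)+1=e\,(\ord_R\varphi+m+1-\delta).
\]
Since $0\le\delta<1$, this number is positive if and only if the integer $\ord_R\varphi+m$ is nonnegative. Both claims follow.
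\end{proof}

\subsection{Decomposition}\label{sec:dec} For $j\in\Sigma$, let $F_j$ be the algebraic closure of $\CC(T_j)$ in $\wK$, and let $N_j\subset G$ be the subgroup fixing $F_j$ pointwise. It is normal, because $G$ preserves $F_j$. Its fixed field is $F_j(\PP^{a_j})$.

\begin{definition}
We define central idempotents of the group algebra $\CC[G]$ by
\[
\pi_j=\frac1{|N_j|}\sum_{g\in N_j}g\quad(j\in\Sigma),\qquad\qquad \pi_0=\prod_{j\in\Sigma}(1-\pi_j).
\]
\end{definition}

Since $\CC(Y_j)\subset F_j$, the group $N_j$ fixes the function field of $f(X)$. Thus these idempotents act $\cO_P$-linearly on $(f\nu)_*\omega_{\wX}$. They commute with $H$, so they preserve the direct summand
\[
\cF:=f_*\cO_X(M)=\big((f\nu)_*\omega_{\wX}\big)^\chi .
\]
We call $\cG:=\pi_0\cF$ the \textbf{primitive summand}.

\begin{lemma}\label{lem:top}
For every $j=1,\dots,k$ we have $R^{a_j}q_{j*}\cG=0$.
\end{lemma}

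\begin{proof}
By Thm.~\ref{thm:kollar} this is a torsion free sheaf on $Y_j$, so it suffices to consider its generic stalk. For $j\notin\Sigma$ that stalk vanishes for dimension reasons.

Let $j\in\Sigma$, and let $V$ be the generic fibre of $\wX\to Y_j$. It is a normal projective integral scheme of dimension $a_j$ with $H^0(V,\cO_V)=F_j$, and $\omega_{\wX}|_V$ is its dualizing sheaf. By duality, $H^{a_j}(V,\omega_{\wX}|_V)$ has dimension one over $F_j$. The quotient $V/N_j$ is $\PP^{a_j}_{F_j}$. By \S\ref{sec:ram}, the $N_j$-invariant part of this cohomology group is therefore $H^{a_j}(\PP^{a_j}_{F_j},\omega)$, which also has dimension one. Hence $N_j$ acts trivially on it, and $\pi_0$ acts by zero.
\end{proof}

\begin{proposition}\label{prop:gg}
The sheaf $\cG(a)$ is globally generated.
\end{proposition}

\begin{proof}
We check the condition of Lem.~\ref{lem:reg}. Given $b\neq0$ with $0\le b\le a$, put $J=\{i\mid b_i=a_i\}$ and $a_J=\sum_{i\in J}a_i$. Let $q_J\colon P\to\prod_{i\notin J}\PP^{a_i}$ be the projection. Then $\cO(a-b)=q_J^*A$ with $A$ ample. As $\cG$ is a summand of $\cF$, Thm.~\ref{thm:kollar} gives
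\[
H^{|b|}(P,\cG(a-b))=H^0\big(R^{|b|}q_{J*}\cG\otimes A\big).
\]
The fibres of $q_J$ have dimension $a_J\le|b|$. So this group vanishes unless $|b|=a_J$, and then $J\ne\emptyset$. In that case choose $j\in J$ and factor $q_J=q'q_j$. In the top degree, the Leray spectral sequence gives
\[
R^{a_J}q_{J*}\cG=R^{a_J-a_j}q'_*\,R^{a_j}q_{j*}\cG ,
\]
which is zero by Lem.~\ref{lem:top}.
\end{proof}

\subsection{Base loci}\label{sec:base} Every central idempotent $\pi\in\CC[G]$ acts on $u_*\cO_X(M)=(\tilde u_*\omega_{\wX})^\chi$. Since $\cO_X(M)$ is invertible, the image of the evaluation map
\[
u^*\big(\pi\,u_*\cO_X(M)\big)\longrightarrow\cO_X(M)
\]
equals $\fb(\pi)\cdot\cO_X(M)$ for an ideal sheaf $\fb(\pi)\subset\cO_X$. Let $Z_j\subset X$ be the zero set of $\fb(\pi_j)$, for $j\in\Sigma\cup\{0\}$.

By Prop.~\ref{prop:gg}, the base locus of $|D|$ is contained in $Z_0$. Moreover $\fb(1)=\cO_X$, because $u$ is finite. The images of $\pi_0$ and of the $\pi_j$ span $u_*\cO_X(M)$, and so
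\begin{equation}\label{eq:empty}
Z_0\cap\bigcap_{j\in\Sigma}Z_j=\emptyset .
\end{equation}

Fix $j\in\Sigma$ for the rest of this subsection. We call a prime divisor of $X$ or of $\wX$ \textbf{horizontal} if it dominates $T_j$.

\begin{lemma}\label{lem:hor}
Let $\wR\subset\wX$ be a horizontal prime divisor whose image $R\subset X$ is not contained in $Z_j$. Then $I_{\wR}\subset\ker\chi\subset H$, and $R$ is not a component of $\Delta$.
\end{lemma}

\begin{proof}
Write $I=I_{\wR}$. The valuation $\ord_{\wR}$ is trivial on $\CC(T_j)$, hence on $F_j$. So $F_j$ embeds into the residue field $\CC(\wR)$, on which $I$ acts trivially. This shows that $I\subset N_j$.

Since $R\not\subset Z_j$, some local section $\eta$ of $\pi_ju_*\cO_X(M)$ generates $\cO_X(M)$ at the generic point of $R$. It is $N_j$-invariant, hence $I$-invariant. By \S\ref{sec:ram} and \eqref{eq:order},
\[
|I|\le\ord_{\wR}\eta+1=|I\cap H|\,(1-\delta).
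\]
Therefore $I\subset H$ and $\delta=0$. Finally, $\eta$ is a nonzero $I$-invariant $\chi$-eigenform, so $\chi$ is trivial on $I$.
\end{proof}

A global vector field on $\PP^{a_j}$ defines a vector field on $T$, and hence rational vector fields on $X$ and $\wX$. We denote them all by the same letter.

\begin{proposition}\label{prop:inv}
Let $\xi$ be a global vector field on $\PP^{a_j}$. Then $\xi$ is regular on $X\setminus Z_j$, and on this open set it preserves $\fb(\pi)$ for every central idempotent $\pi\in\CC[G]$.
\end{proposition}

\begin{proof}
The image in $T$ of a non-horizontal prime divisor is the preimage of a divisor of $T_j$. It has a local equation killed by $\xi$. By \S\ref{sec:ram}, $\xi$ can therefore have poles, on $X$ or on $\wX$, only along horizontal divisors which are ramified over $T$. By Lem.~\ref{lem:hor}, no such divisor of $X$ meets $X\setminus Z_j$. As $X$ is normal, $\xi$ is regular there.

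Fix $x\in X\setminus Z_j$ and put $t=u(x)$. We work with analytic stalks. Let
\[
W=\bigoplus_{y\in\tilde u^{-1}(t)}\omega^{\rm an}_{\wX,y},
\]
so that $\pi W^\chi$ is the analytic stalk of $\pi\,u_*\cO_X(M)$ at $t$. The Lie derivative $\Lie_\xi$ acts on meromorphic forms and commutes with $G$. It need not preserve $W$, since $\xi$ may have poles near the points $y$. We remove the offending parts of a section by a further projector.

For $y\in\tilde u^{-1}(t)$, let $\Gamma_y\subset G$ be the subgroup generated by the inertia groups of the horizontal prime divisors through $y$. It fixes $y$. Let $p\colon W\to W$ be the operator which averages the $y$-component over $\Gamma_y$, for each $y$. It has three properties.
\begin{enumerate}
\item[(i)] \emph{$p$ commutes with $G$.} This holds because $g\Gamma_yg^{-1}=\Gamma_{gy}$.
\item[(ii)] \emph{$\Lie_\xi(pW)\subset W$.} Let $\eta\in W$. The $y$-component of $\Lie_\xi(p\eta)$ can have poles only along horizontal divisors $\wR$ through $y$. The $y$-component of $p\eta$ is $I_{\wR}$-invariant. So, in a chart \eqref{eq:local} at a general point of $\wR$ near $y$, it is the pullback of a holomorphic form on $T$. The same then holds for its Lie derivative, which thus has no pole along $\wR$.
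\item[(iii)] \emph{If $\nu(y)=x$ and $\eta\in W^\chi$, then $(p\eta)_y=\eta_y$.} Indeed, $\Gamma_y\subset\ker\chi$ by Lem.~\ref{lem:hor}.
\end{enumerate}

Choose $y$ with $\nu(y)=x$, and let $\eta\in\pi W^\chi$. By (i) and (ii), $\Lie_\xi(p\eta)$ belongs to $\pi W^\chi$. By (iii), its $y$-component is $\Lie_\xi(\eta_y)$. So the set of $y$-components of elements of $\pi W^\chi$ is stable under $\Lie_\xi$.

Let $\eta_0$ be a generator of $\cO_X(M)$ at $x$. The $\cO^{\rm an}_{X,x}$-module generated by these components is $\fb(\pi)^{\rm an}_x\,\eta_0$. Since $\xi$ is regular at $x$, the Leibniz rule shows that this module is stable under $\Lie_\xi$. The case $\pi=1$ gives $\Lie_\xi\eta_0=c\,\eta_0$ with $c\in\cO^{\rm an}_{X,x}$. For arbitrary $\pi$ and $\varphi\in\fb(\pi)^{\rm an}_x$, we obtain
\[
\xi(\varphi)\,\eta_0=\Lie_\xi(\varphi\eta_0)-c\varphi\,\eta_0\in\fb(\pi)^{\rm an}_x\,\eta_0 .\qedhere
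\]
\end{proof}

\subsection{Generation}\label{sec:gen}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Suppose that $\cO_X(D)$ is not globally generated, so that $Z_0\ne\emptyset$. Choose a maximal subset $J\subset\Sigma$ for which
\[
B:=Z_0\cap\bigcap_{i\in J}Z_i
\]
is nonempty. By \eqref{eq:empty} there is an index $j\in\Sigma\setminus J$, and $B\cap Z_j=\emptyset$ by maximality. Let $g\colon X\to T_j$ be the projection, and let $g'\colon X\to X'$ be the connected part of its Stein factorization. The variety $X'$ is normal.

\medskip\noindent\textbf{Step 1.} \emph{The local structure outside $Z_j$.}
Let $x\in X\setminus Z_j$, and take affine coordinates $z_1,\dots,z_{a_j}$ on $\PP^{a_j}$ centred at $f_j(x)$. The fields $\partial/\partial z_s$ extend to global vector fields on $\PP^{a_j}$. By Prop.~\ref{prop:inv} and Lem.~\ref{lem:flow}, we have $(X,x)\simeq(S,x)\times(\CC^{a_j},0)$, the map $g$ factors through $S$, and $B$ is the preimage of a subset of $S$. The map $S\to T_j$ has finite fibres, because $u$ is finite. Hence the fibre of $g$ through $x$ is, near $x$ and as a set, $\{x\}\times(\CC^{a_j},0)$. This has two consequences:
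\begin{enumerate}
\item[(a)] the restriction of $f_j$ to this fibre is a local homeomorphism at $x$;
\item[(b)] if $x\in B$, then $B$ contains a neighbourhood of $x$ in this fibre.
\end{enumerate}

\medskip\noindent\textbf{Step 2.} \emph{A general fibre of $g'$ is disjoint from $Z_j$.}
Since $B\cap Z_j=\emptyset$, statement (b) applies at every point of $B$. So $B$ meets each fibre of $g'$ in an open and closed subset. These fibres are connected and $B\ne\emptyset$, so $B$ contains one of them. That fibre is disjoint from $Z_j$. Thus $g'(Z_j)$ is a proper closed subset of $X'$.

\medskip\noindent\textbf{Final step.}
Let $F$ be a general fibre of $g'$. By Step~2 and (a), the map $f_j\colon F\to\PP^{a_j}$ is a proper local homeomorphism. It is bijective, since $F$ is connected and $\PP^{a_j}$ is simply connected. The finite morphism
\[
(g',f_j)\colon X\longrightarrow X'\times\PP^{a_j}
\]
is therefore birational. Its target is normal, so it is an isomorphism.

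As $Y_j\to T_j$ is finite, the map $X\to Y_j$ factors through $X'$, and hence so does every $f_i$ with $i\ne j$. By Lem.~\ref{lem:hor}, a horizontal component of $\Delta$ would lie in $Z_j$, which is impossible by Step~2. Consequently
\[
D|_F\sim_\QQ K_F+L|_F=\cO_{\PP^{a_j}}(-1).
\]
The degree of $D$ is the same on every fibre, so we are in case (2).
\end{proof}

\section{Applications and examples}

\subsection{Effective non-vanishing}

\begin{corollary}\label{cor:nv}
The Main theorem holds. In particular, let $X$ be a projective variety with canonical Gorenstein singularities, and let $L$ be an ample divisor which is a sum of members of base point free pencils. If $K_X+L$ is nef, then it is globally generated.
\end{corollary}

\begin{proof}
In the Main theorem, $a_i+1$ general sections of $L_i$ have no common zero. They define a morphism $f_i\colon X\to\PP^{a_i}$ with $f_i^*\cO(1)=L_i$. The product $f$ is finite because $\sum L_i$ is ample, so Thm.~\ref{thm:main} applies. In its first case all four conditions hold. In its second case $D$ is negative on a covering family of lines, so all four fail. For the last assertion, take $\Delta=0$ and all $a_i=1$.
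\end{proof}

\subsection{Lefschetz decompositions} Homological projective duality \cite{Ku07} starts from a Lefschetz decomposition with respect to a line bundle $L$. This is a semiorthogonal decomposition
\[
D^b(X)=\langle\cA_0,\cA_1\otimes L,\dots,\cA_{m-1}\otimes L^{m-1}\rangle,\qquad \cA_0\supset\dots\supset\cA_{m-1}\ne0 .
\]
For our polarizations, which include the Segre polarization of any smooth subvariety of $(\PP^1)^k$, we can decide when one with $m\geq2$ exists.

\begin{corollary}
Let $X$ be smooth, let $f\colon X\to P$ be finite, and put $L=f^*\cO(a)$. Then $D^b(X)$ has a Lefschetz decomposition with respect to $L$ with $m\ge2$ if and only if $X\simeq X'\times\PP^{a_j}$ as in Thm.~\ref{thm:main}(2), with $D=K_X+L$.
\end{corollary}

\begin{proof}
If $X$ splits, take $\cA_1=D^b(X')$, and let $\cA_0$ be generated by the subcategories $D^b(X')\boxtimes\cO(s)$ with $0\le s<a_j$.

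Otherwise $\omega_X\otimes L$ is globally generated, and we argue as in \cite{KO15}. A nonzero object $E\in\cA_1$ would satisfy $\Hom(E\otimes L,E[n])=0$. By Serre duality, $\Hom(E,E\otimes\omega_X\otimes L)=0$. But a section of $\omega_X\otimes L$ which does not vanish at some point of the support of $E$ gives a nonzero element of this space.
\end{proof}

\subsection{Examples} The following examples show the role of the hypotheses. Let $h\colon C\to\PP^1$ be a double cover of genus $g\ge1$, with involution $\iota$. Then
\[
h_*(\omega_C\otimes h^*\cO(1))=\cO(-1)\oplus\cO(g),
\]
where the first summand is the invariant part. So $\iota$ acts by $-1$ on $H^0(C,\omega_C\otimes h^*\cO(1))$.

\begin{example}[$D$ must be Cartier]\label{ex:EL}
Let $X=C^3/\langle(\iota,\iota,\iota)\rangle$, with its finite map to $(\PP^1)^3$, and let $L$ be the pullback of $\cO(1,1,1)$. The singularities of $X$ are terminal, of type $\frac12(1,1,1)$. The Weil divisor $K_X+L$ is $\QQ$-Cartier and ample. Its sections are the invariants in $H^0(C,\omega_C\otimes h^*\cO(1))^{\otimes3}$, and this space of invariants is zero.

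On a resolution of $X$, the corresponding adjoint divisor is big and Cartier, and it still has no sections. So in the Main theorem ``ample sum'' cannot be weakened to ``big sum''.
\end{example}

\begin{example}[The coefficients cannot be lowered by one]
Take $g=1$, and let $\tau$ be a translation of order two of an elliptic curve $E$. The bielliptic surface $X=(E\times C)/\langle(\tau,\iota)\rangle$ has a finite map to $\PP^1\times\PP^1$. Its components are given by a nonconstant function on $E/\tau$ and by the projection to $C/\iota$. The divisor $K_X+L_2$ is Cartier and nef. Its sections are the invariants in $H^0(E,\omega_E)\otimes H^0(C,\omega_C\otimes h^*\cO(1))$, so it has none. By contrast, $K_X+L_1+L_2$ is globally generated by Cor.~\ref{cor:nv}.
\end{example}

\end{document}
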